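\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\F}{\mathcal F}

\begin{document}
\title[KP-II on the right half-plane]{Well-posedness for the KP-II equation on the right half-plane at the critical regularity $\dot H^{-\frac12,0}$}
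\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Subject Classifications: 35Q53, 35G31, 35A01, 35A02.}

\begin{abstract}
We solve the wave-maker problem for the Kadomtsev--Petviashvili II equation, in which the equation is posed for $x>0$ and the solution is prescribed on the line $x=0$. The problem is locally well-posed for initial data in $H^{s,0}$, $-\frac12\le s<\frac12$, and boundary data in the exact trace space $H^{(s+1)/3}_tL^2_y\cap L^2_tH^{(s+1)/2}_y$. At the scaling-critical index $s=-\frac12$, small data in the homogeneous spaces give global solutions that tend to zero. For $s\ge0$, initial data of any size give global solutions if the boundary datum is somewhat smoother. These are half-plane versions of the theorems of Hadac, Herr and Koch and of Bourgain. The critical theory requires a boundary forcing operator with values in the atomic space $U^2$. We obtain one by adapting a construction of Cavalcante for the KdV equation: the boundary layer is continued to $x<0$ by a decaying profile of mean zero. The mean-zero condition offsets the singularity of the KP dispersion relation at zero frequency. A trace theorem for $U^2$ then closes the iteration.
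\end{abstract}

\maketitle

\section{Introduction}

The Kadomtsev--Petviashvili II (KP-II) equation \cite{KP} extends the KdV equation to long waves that travel in the $x$ direction and vary slowly in a transverse direction $y$. In a wave basin such waves are driven from one wall \cite{HSS}. The corresponding initial-boundary-value problem is posed on $\Omega=\{(x,y)\in\R^2:x>0\}$:
\begin{equation}\label{IBVP}
\begin{cases}
\pd_x(\pd_tu+\pd_x^3u+u\pd_xu)+\pd_y^2u=0, & (x,y)\in\Omega,\ t\in(0,T),\\
u(x,y,0)=u_0(x,y), & (x,y)\in\Omega,\\
u(0,y,t)=h(y,t), & y\in\R,\ t\in(0,T).
\end{cases}
\end{equation}
We take real-valued data
\begin{equation}\label{setting}
(u_0,h)\in H^{s,0}(\Omega)\times\Hc^{s+1}_T,\qquad
\Hc^a_T=H^{\frac a3}((0,T);L^2_y)\cap L^2((0,T);H^{\frac a2}_y),
\end{equation}
where $H^{s,0}=L^2_yH^s_x$. This boundary regularity is exactly that of the traces of free waves (Lemma \ref{lem:free} and Remark \ref{rem:onto}). The problem is invariant under
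\begin{equation}\label{scaling}
u^\la(x,y,t)=\la^2u(\la x,\la^2y,\la^3t),
\end{equation}
and the homogeneous versions of both norms in \eqref{setting} are invariant when $s=-\frac12$.

On the whole plane, Bourgain \cite{Bourgain} proved global well-posedness in $L^2$. Local well-posedness in $H^{s,0}$ was extended to $s>-\frac13$ by Takaoka and Tzvetkov \cite{TT} and Isaza and Mej\'ia \cite{IM}, and to $s>-\frac12$ by Hadac \cite{Hadac}. Hadac, Herr and Koch \cite{HHK} reached the critical index, with scattering for small data in $\dot H^{-1/2,0}$. They replaced Bourgain's spaces by the spaces $U^2$ and $V^2$ of \cite{KT}.

For the KdV equation on a half-line, low-regularity theories were built by Colliander and Kenig \cite{CK}, Holmer \cite{Holmer}, and Bona, Sun and Zhang \cite{BSZ1,BSZ2}. Cavalcante \cite{Cav} recently reached $H^{-3/4}$. In two dimensions, the analogous problem for the Zakharov--Kuznetsov equation has been treated at $L^2$ regularity and above; see Faminskii \cite{Fam} and Avelino and Doronin \cite{AD}. Much less is known for KP-II. Mantzavinos and Fokas \cite{MF} applied the unified transform on the half-plane $y>0$, whose boundary is parallel to the direction of propagation. Gomes and Panthee \cite{GP} studied energy decay on a bounded domain. We know of no well-posedness theorem for \eqref{IBVP} at any regularity.

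\subsection{Main results}

The space $Z^s_T\subset C([0,T];H^{s,0}(\R^2))$ is defined in Section \ref{sec:spaces}. By Lemma \ref{lem:trace}, its elements are bounded continuous functions of $x$ with values in $\Hc^{s+1}_T\subset L^2(\R\times(0,T))$. Hence their squares and their boundary values make sense.

\begin{definition}\label{def:solution}
A real-valued function $u$ on $\Omega\times[0,T]$ is a \emph{solution} of \eqref{IBVP} if
\begin{enumerate}
\item[(a)] it is the restriction of an element of $Z^{-1/2}_T$;
\item[(b)] the equation, with $u\pd_xu=\frac12\pd_x(u^2)$, holds in $\mathcal D'(\Omega\times(0,T))$;
\item[(c)] $u(0)=u_0$ in $H^{-1/2,0}(\Omega)$;
\item[(d)] $u(x,\cdot,\cdot)\to h$ in $L^2(\R\times(0,T))$ as $x\downarrow0$.
\end{enumerate}
A \emph{global solution} is a solution on $[0,T]$ for every $T<\infty$.
\end{definition}

\begin{theorem}\label{thm:local}
Let $-\frac12\le s<\frac12$, $0<T_0<\infty$ and $(u_0,h)\in H^{s,0}(\Omega)\times\Hc^{s+1}_{T_0}$.
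\begin{enumerate}
\item[(i)] For each $T\le T_0$, problem \eqref{IBVP} has at most one solution on $[0,T]$.
\item[(ii)] There are $T>0$ and a neighbourhood of $(u_0,h)$ in which all data have a solution on $[0,T]$. The solution is an analytic function of the data with values in
\[
C([0,T];H^{s,0}(\Omega))\cap C_b([0,\infty)_x;\Hc^{s+1}_T).
\]
If $s>-\frac12$, then $T$ is bounded below in terms of $s$, $T_0$ and the norms of the data.
\end{enumerate}
\end{theorem}

In the next statement, $\Hc^{1/2}_\infty$ is the scale-invariant space $\dot H^{1/6}_tL^2_y\cap L^2_t\dot H^{1/4}_y$ on $t>0$.

\begin{theorem}\label{thm:global}
\begin{enumerate}
\item[(i)] There is $\delta>0$ such that, if
$\|u_0\|_{\dot H^{-1/2,0}(\Omega)}+\|h\|_{\Hc^{1/2}_\infty}<\delta$,
then \eqref{IBVP} has a global solution. It is an analytic function of the data with values in $C_b([0,\infty);\dot H^{-1/2,0}(\Omega))$, and
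\[
\lim_{t\to\infty}\|u(t)\|_{\dot H^{-1/2,0}(\Omega)}=0 .
\]
\item[(ii)] Let $0\le s<\frac12$ and $u_0\in H^{s,0}(\Omega)$. Suppose that, for some $a\in(2,3]$, $h\in\Hc^a_T$ for every finite $T$. Then \eqref{IBVP} has a global solution $u\in C([0,\infty);H^{s,0}(\Omega))$. If $h=0$, then $\|u(t)\|_{L^2(\Omega)}$ is nonincreasing.
\end{enumerate}
\end{theorem}

Uniqueness holds among all solutions in the sense of Definition \ref{def:solution}. In particular, the solution does not depend on the extensions used to construct it. No zero-mass or compatibility condition is imposed in Theorem \ref{thm:local}. We do not prove global existence for large data when $s<0$, or when $h$ has only the regularity in \eqref{setting}.

\subsection{Strategy and the obstruction at the critical index}

Let $S(t)$ be the free group. We look for a function on the whole plane that satisfies
\begin{equation}\label{eq:scheme}
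u=S(t)\tilde u_0-\frac12\int_0^tS(t-t')\pd_x(u^2)\,dt'+\Lc g .
\end{equation}
Here $\tilde u_0$ extends $u_0$, the function $\Lc g$ solves the linear problem in $\Omega$ with boundary value $g$, and $g$ is adjusted so that $u|_{x=0}=h$. The nonlinear term is estimated as in \cite{HHK}. So $\Lc$ must take values in an $\ell^2$ sum of $U^2$ spaces, and functions in that space must have traces on $x=0$.

In terms of the modulation $|\tau-\om|$, where $\om=\xi^3-\eta^2/\xi$, the space $U^2$ lies between the Besov--Bourgain spaces $\dot X^{0,\frac12,1}$ and $\dot X^{0,\frac12,\infty}$. This creates two difficulties. First, the sources placed on the boundary in \cite{CK,Holmer} produce symbols with a pole on the characteristic set, and they are estimated there with a modulation exponent $b<\frac12$. A scale-invariant argument cannot afford this loss. Second, $\om$ is unbounded near $\xi=0$. A continuation of the half-plane solution that has nonzero mean in $x$ therefore carries too much mass at large modulation.

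The way past the first difficulty comes from Cavalcante \cite{Cav}, and it is the idea on which this paper rests. For KdV, he lets the complex root of the characteristic equation carry the boundary value. He continues the resulting layer to $x<0$ by a decaying profile with vanishing moments. Its symbol is then bounded across the characteristic curve, and a pointwise bound gives $\ell^1$ summability in the modulation. We show that the quartic characteristic equation of KP-II has exactly one decaying root, and we apply his construction to it. One vanishing moment also removes the second difficulty. Unlike the operator in \cite{Cav}, ours is estimated in homogeneous norms for all time.

The other ingredients are a trace theorem for $U^2$ (Section \ref{sec:trace}), a uniqueness lemma for the linear problem (Lemma \ref{lem:unique}), and an energy inequality valid at $L^2$ regularity (Lemma \ref{lem:energy}).

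\section{Notation and function spaces}\label{sec:spaces}

\subsection{Fourier transforms and the decaying root}
The variables $(\xi,\eta,\tau)$ are dual to $(x,y,t)$. We write
\[
\Pc=\pd_x(\pd_t+\pd_x^3)+\pd_y^2,\qquad \om=\xi^3-\frac{\eta^2}{\xi},\qquad \rho=|\tau|^{1/3}+|\eta|^{1/2},
\]
and $S(t)$ is the multiplier $e^{it\om}$. The norms of $H^{s,0}$ and $\dot H^{s,0}$, $s<\frac12$, are $\|\langle\xi\rangle^s\widehat\phi\|_{L^2}$ and $\||\xi|^s\widehat\phi\|_{L^2}$. On $\Omega$ we use the quotient norms. These are Hilbert spaces, so they admit isometric linear extension operators.

The letters $K,M,N,R,\la$ denote elements of $2^{\mathbb Z}$. The multipliers $P_N$, $P_{<N}$, $\Pi_R$ and $J_n$ are the sharp cutoffs to
\[
\{N\le|\xi|<2N\},\quad\{|\xi|<N\},\quad\{R\le\rho<2R\},\quad\{\tfrac1n\le|\xi|\le n,\ |\eta|\le n\}.
\]

\begin{lemma}\label{lem:root}
Let $\eta\ne0$ and $\re p>0$. The polynomial $r^4+pr-\eta^2$ has one root $-\ka(p,\eta)$ with negative real part, and three roots with positive real part. The function $\ka$ is holomorphic in $p$, extends continuously to $\re p\ge0$, and satisfies
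\begin{equation}\label{eq:sector}
|\arg\ka|\le\frac\pi6,\qquad |\ka|\sim|p|^{1/3}+|\eta|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
If $r=i\xi$ were a root with $\xi$ real, then $\xi\re p=0$, so $\xi=\eta=0$. It is therefore enough to count the roots when $p>0$. The polynomial is then strictly convex on $\R$ and negative at $0$, so it has exactly two real roots $r_-<0<r_+$. Its value at $-r_+$ is $-2pr_+<0$, whence $r_-+r_+<0$. The four roots sum to zero, so the nonreal pair has positive real part. In particular $-\ka$ is simple, and hence holomorphic in $p$.

Let $\theta=\arg\ka\in(-\frac\pi2,\frac\pi2)$. Since $p=\ka^3-\eta^2/\ka$,
\[
|\ka|^3\cos3\theta=\re p+\eta^2|\ka|^{-1}\cos\theta>0 .
\]
Thus $|\theta|<\frac\pi6$ and $|\ka|^4\gtrsim\eta^2$, and then $|p|\lesssim|\ka|^3$. The upper bound for $|\ka|$ follows from $\ka^4=p\ka+\eta^2$. Finally, $dp/d\ka=3\ka^2+\eta^2\ka^{-2}$ has positive real part when $|\arg\ka|\le\frac\pi6$. By the implicit function theorem, any limit point of $\ka$ at a point of $\re p=0$ continues to a holomorphic branch with positive real part. For $\re p>0$ this branch must be $\ka$.
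\end{proof}

\subsection{Spaces of boundary data}
For $0\le a<\frac32$, let $\dot\Hc^a$ be the completion of $\mathcal S(\R_y\times\R_t)$ in the norm $\|\rho^a\widehat g\|_{L^2}$. By Sobolev's inequality in $t$,
\begin{equation}\label{eq:sobolev}
\dot\Hc^a\subset L^q_tL^2_y,\qquad \tfrac1q=\tfrac12-\tfrac a3 .
\end{equation}

\begin{lemma}\label{lem:intervals}
If $0\le a<\frac32$ and $I_k$ are disjoint time intervals, then
\[
\Big\|\sum_k\one_{I_k}g_k\Big\|_{\dot\Hc^a}^2\le C_a\sum_k\|g_k\|_{\dot\Hc^a}^2 .
\]
\end{lemma}

\begin{proof}
For $a=0$, and for the part $|\eta|^{a/2}$ of the weight, this follows from disjointness. Let $\gamma=a/3\in(0,\frac12)$ and $g=\sum\one_{I_k}g_k$. The square of the $\dot H^\gamma_tL^2_y$ norm of $g$ is a multiple of
\[
\iint\|g(t)-g(t')\|_{L^2_y}^2\,|t-t'|^{-1-2\gamma}\,dt\,dt'.
\]
Pairs $(t,t')\in I_k\times I_k$ contribute at most $C\|g_k\|_{\dot\Hc^a}^2$. For the remaining pairs we estimate $g(t)$ and $g(t')$ separately. They contribute at most
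\[
C\sum_k\int_{I_k}\|g_k(t)\|_{L^2_y}^2\dist(t,\pd I_k)^{-2\gamma}\,dt .
\]
Hardy's inequality $\||t-t_0|^{-\gamma}f\|_{L^2}\lesssim\|f\|_{\dot H^\gamma}$ finishes the proof.
\end{proof}

For $0\le a<\frac32$ and $T\le\infty$ we put $\|g\|_{\Hc^a_T}=\|\one_{[0,T)}g\|_{\dot\Hc^a}$. When $T<\infty$ this defines the space in \eqref{setting}, by Lemma \ref{lem:intervals} and \eqref{eq:sobolev}. Moreover,
\begin{equation}\label{eq:Hprops}
\|g\|_{\Hc^{a'}_T}\le C_T\|g\|_{\Hc^a_T}\quad(0\le a'\le a),\qquad \lim_{T\to0}\|g\|_{\Hc^a_T}=0 .
\end{equation}
The first property follows from \eqref{eq:sobolev} and interpolation. The second holds for $g\in\mathcal S$ by interpolation between $L^2$ and a slightly larger exponent $a$, and in general by density.

\subsection{Atomic spaces}
An \emph{atom} is a finite sum $\sum_k\one_{[t_k,t_{k+1})}(t)S(t)\phi_k$ with $-\infty<t_1<t_2<\cdots\le\infty$ and $\sum\|\phi_k\|_{L^2}^2\le1$. The space $U^2$ consists of the sums $\sum c_ja_j$ of multiples of atoms, normed by $\inf\sum|c_j|$. The space $V^2$ consists of the right-continuous $v:\R\to L^2(\R^2)$ for which
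\[
\|v\|_{V^2}^2=\sup_t\|v(t)\|_{L^2}^2+\sup_{t_1<t_2<\cdots}\sum_k\|S(-t_{k+1})v(t_{k+1})-S(-t_k)v(t_k)\|_{L^2}^2
\]
is finite. Time cutoffs $\one_{[t_0,t_1)}$ and bounded spatial Fourier multipliers act boundedly on both spaces. Let $Q_L$ be a smooth cutoff to $|\tau-\om|\le L$ that equals $1$ for $|\tau-\om|\le L/2$.

We use the following facts from \cite[Section 2]{HHK}; see also \cite{KT}. The $L^4$ estimate for free waves is in \cite{Saut}.

\begin{lemma}\label{lem:HHK}
\begin{enumerate}
\item[(a)] $U^2\subset V^2\subset L^4(\R^3)$.
\item[(b)] If $F\in L^1_tL^2$ is supported in $0\le t\le T$, then
\[
\Big\|\int_0^tS(t-t')F(t')\,dt'\Big\|_{U^2}\lesssim\sup_{\|\varphi\|_{V^2}\le1}\Big|\int_{\R^3} F\varphi\Big| .
\]
\item[(c)] $\|Q_Lv\|_{V^2}+L^{1/2}\|(1-Q_L)v\|_{L^2(\R^3)}\lesssim\|v\|_{V^2}$.
\item[(d)] If $v\in L^2(\R^3)$ and $\widehat v$ is supported in $|\tau-\om|\le L$, then $v\in C_tL^2$ and $\|v\|_{U^2}\lesssim L^{1/2}\|v\|_{L^2(\R^3)}$.
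\item[(e)] If $M\le N$, then $\|P_Mv_1\,P_Nv_2\|_{L^2(\R^3)}\lesssim(M/N)^{2/5}\|v_1\|_{V^2}\|v_2\|_{V^2}$.
\end{enumerate}
\end{lemma}

Part (d) is the embedding $\dot X^{0,\frac12,1}\subset U^2$, summed over the dyadic modulations below $L$. Part (e) holds with the better factor $(M/N)^{1/2}(1+\log(N/M))^2$.

Let $-\frac12\le s<\frac12$ and $T<\infty$. The space $\dot Z^s_T$ consists of the $w\in C([0,T];\dot H^{s,0})$ for which
\[
\|w\|_{\dot Z^s_T}^2=\sum_NN^{2s}\|\one_{[0,T)}P_Nw\|_{U^2}^2
\]
is finite. We set $\|w\|_{\dot Z^s_\infty}=\sup_T\|w\|_{\dot Z^s_T}$. The space $Z^s_T$ consists of the $u\in C([0,T];H^{s,0})$ for which
\[
\|u\|_{Z^s_T}=\|u(0)\|_{H^{s,0}}+\|u-S(t)u(0)\|_{\dot Z^{-1/2}_T}+\|u-S(t)u(0)\|_{\dot Z^{s}_T}
\]
is finite. All of these are Banach spaces, and $\dot Z^{-1/2}_T\cap\dot Z^s_T\subset Z^s_T$. Membership in $Z^s$ is preserved by the dyadic scalings \eqref{scaling}, by restriction to subintervals, and by continuous concatenation in time. Every $u\in Z^s_T$ splits as
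\begin{equation}\label{eq:split}
u=S(t)\phi+w,\qquad \phi=P_{<1}u(0),\qquad \|\phi\|_{L^2}+\|w\|_{\dot Z^\sigma_T}\lesssim\|u\|_{Z^\sigma_T}\quad(\sigma=-\tfrac12,\,s).
\end{equation}
Since $J_n\to1$ strongly on $L^2$, the same holds on atoms, on $U^2$, on $\dot Z^s_T$ and on $Z^s_T$.

\begin{lemma}\label{lem:scaling}
Let $\phi\in H^{-1/2,0}$ and $u\in Z^{-1/2}_T$. Then $\|\phi^\la\|_{H^{-1/2,0}}\to0$ and $\|u^\la\|_{Z^{-1/2}_1}\to0$ as $\la\to0$.
\end{lemma}

\begin{proof}
The first claim follows by dominated convergence from
\begin{equation}\label{eq:datascale}
\|\phi^\la\|_{H^{-1/2,0}}^2=\iint(\la^{-2}+\xi^2)^{-1/2}|\widehat\phi|^2\,d\xi\,d\eta .
\end{equation}
Let $w=u-S(t)u(0)$. Then $\|w^\la\|_{\dot Z^{-1/2}_1}=\|w\|_{\dot Z^{-1/2}_{\la^3}}$. Write $\one_{[0,T)}P_Nw=\sum c_ja_j$ with atoms $a_j$. Since $w(0)=0$, for $t\ge0$ we may replace $a_j$ by $a_j-S(t)a_j(0)$. The cutoff of this function to $[0,\la^3)$ has $U^2$ norm at most $2$, and it vanishes for small $\la$. Dominated convergence in $j$ and $N$ gives the second claim.
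\end{proof}

\subsection{The bilinear estimates}
The arguments of this subsection are those of \cite[Section 3]{HHK}. We include them because we need a range of $s$ and a separate treatment of the free wave in \eqref{eq:split}. Norms without a subscript are $V^2$ norms here.

\begin{lemma}\label{lem:tri}
Let $N_1\le N_2\le N_3$ and $v_j=P_{N_j}v_j\in V^2$, with one $v_j$ compactly supported in time. Then $\mathcal I=\int_{\R^3}v_1v_2v_3$ vanishes unless $N_3\le2N_2$, and
\begin{equation}\label{eq:tri}
|\mathcal I|\lesssim N_1^{-1/2}N_2^{-1}\|v_1\|\,\beta_{N_1},
\end{equation}
where the numbers $\beta_M=\beta_M(v_2,v_3)$ satisfy $\sum_{M\le N_2}\beta_M^2\lesssim\|v_2\|^2\|v_3\|^2$. If $v_1=S(t)\phi$, and $v_2,v_3$ vanish for $t\notin[0,1]$, then
\begin{equation}\label{eq:trifree}
|\mathcal I|\lesssim(N_1/N_2)^{2/5}\min(1,N_1^{-1/2}N_2^{-1})\|\phi\|_{L^2}\|v_2\|\|v_3\| .
\end{equation}
\end{lemma}

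\begin{proof}
If $\sum\xi_j=\sum\eta_j=0$, then $N_3\le2N_2$ and
\[
\Big|\sum_j\om(\xi_j,\eta_j)\Big|=\Big|3\xi_1\xi_2\xi_3+\frac{(\xi_1\eta_2-\xi_2\eta_1)^2}{\xi_1\xi_2\xi_3}\Big|\ge3N_1N_2N_3 .
\]
Take $L=N_1N_2N_3/2$, $Q=Q_L$ and $Q'=1-Q$. Then $\int Qv_1\,Qv_2\,Qv_3=0$, and so
\[
\mathcal I=\int Q'v_1\,v_2\,v_3+\int Qv_1\,Q'v_2\,v_3+\int Qv_1\,Qv_2\,Q'v_3 .
\]
Lemma \ref{lem:HHK}(c),(e) gives \eqref{eq:tri} with
\[
\beta_M=\|P_M(v_2v_3)\|_{L^2}+(M/N_2)^{2/5}\|v_2\|\|v_3\| .
\]
These numbers are square summable by orthogonality and Lemma \ref{lem:HHK}(a). If $v_1$ is free, then $Q'v_1=0$ and the first term of $\beta_M$ is not needed. If also $v_3$ is supported in $[0,1]$, we may instead use $|\mathcal I|\le\|v_1v_2\|_{L^2}\|v_3\|_{L^2}$ and $\|v_3\|_{L^2}\le\|v_3\|$. This proves \eqref{eq:trifree}.
\end{proof}

\begin{proposition}\label{prop:bilinear}
Let $-\frac12\le s<\frac12$. The limit
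\[
\Nc(u,v)=\lim_{n\to\infty}\int_0^tS(t-t')\pd_x(J_nu\,J_nv)(t')\,dt'
\]
exists in the norms on the left below whenever the right-hand sides are finite. Uniformly in $T<\infty$,
\begin{align}
\|\Nc(u,v)\|_{\dot Z^s_T}&\lesssim\|u\|_{\dot Z^{-1/2}_T}\|v\|_{\dot Z^s_T}+\|u\|_{\dot Z^s_T}\|v\|_{\dot Z^{-1/2}_T},\label{eq:bil1}\\
\|\Nc(u,v)\|_{Z^s_1}&\lesssim\|u\|_{Z^{-1/2}_1}\|v\|_{Z^s_1}+\|u\|_{Z^s_1}\|v\|_{Z^{-1/2}_1}.\label{eq:bil2}
\end{align}
\end{proposition}

\begin{proof}
It suffices to prove the bounds when $u=J_nu$ and $v=J_nv$. Then $\pd_x(uv)\in L^2$, and the integral is a continuous function of $t$. Write $u_M=\one_{[0,T)}P_Mu$ and $v_K=\one_{[0,T)}P_Kv$. We estimate $P_N\Nc$ by Lemma \ref{lem:HHK}(b), with a test function $\varphi=P_N\varphi$ supported in $0\le t\le T$. The derivative costs a factor $N$.

\emph{Proof of \eqref{eq:bil1}.} By symmetry we consider only the products $u_Mv_K$ with $M\le K$. If $M\le N$, then $K\sim N$. By \eqref{eq:tri} and Cauchy--Schwarz in $M$, these terms contribute at most
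\[
C\sum_{K\sim N}\sum_{M\le K,N}M^{-1/2}\|u_M\|\,\beta_M(v_K,\varphi)\lesssim\|u\|_{\dot Z^{-1/2}_T}\sum_{K\sim N}\|v_K\|
\]
to the $U^2$ norm. We multiply by $N^s$ and sum the squares. If $N<M$, then $M\sim K$. Including the weight $N^s$, such a term contributes at most
\[
CN^{s+1/2}K^{-1}\beta_N(u_M,v_K)\lesssim K^{s-1/2}\beta_N(u_M,v_K).
\]
Its $\ell^2_N$ norm is $\lesssim K^{s-1/2}\|u_M\|\|v_K\|$, and we sum over $M\sim K$ by Cauchy--Schwarz.

\emph{Proof of \eqref{eq:bil2}.} Split both factors as in \eqref{eq:split}. In view of \eqref{eq:bil1}, it remains to treat the products in which one factor is $z=S(t)\phi$ with $\phi=P_{<1}\phi$. We must estimate them in $\dot Z^\sigma_1$ for $\sigma=-\frac12$ and $\sigma=s$.

Suppose that the other factor $f$ is a free wave of the same type, or is $P_{<8}w$. Then $\|f\|_{L^4}$ is controlled by the $Z^{-1/2}_1$ norm, since $\sum_{N<8}\|w_N\|\lesssim\|w\|_{\dot Z^{-1/2}_1}$. Only $N\le8$ occurs. The weighted $U^2$ norm of the output at frequency $N$ is $\lesssim N^{1+\sigma}\|P_N(zf)\|_{L^2}$, with the $L^2$ norm taken over $0\le t\le1$. The sum is therefore $\lesssim\|z\|_{L^4}\|f\|_{L^4}$.

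Suppose next that the other factor is $w_K$ with $K\ge8$. Then $N\sim K$, and \eqref{eq:trifree} bounds the $U^2$ norm by a multiple of
\[
K\sum_{M<1}\Big(\frac MK\Big)^{2/5}\min(1,M^{-1/2}K^{-1})\|\phi\|_{L^2}\|w_K\|\lesssim K^{-1/5}\|\phi\|_{L^2}\|w_K\| .
\]
We multiply by $K^\sigma$ and sum the squares.
\end{proof}

\section{The time trace of functions in $U^2$}\label{sec:trace}

We write $u(x)$ for the function $u(x,\cdot,\cdot)$ of $(y,t)$. The first lemma is the KP-II form of the sharp smoothing effect of Kenig, Ponce and Vega \cite{KPV}.

\begin{lemma}\label{lem:free}
Let $0\le a<\frac32$ and $z=S(t)\phi$. Then
\begin{align}
\sup_x\|z(x)\|_{\dot\Hc^a}&\lesssim\|\phi\|_{\dot H^{a-1,0}},\label{eq:free1}\\
\sup_x\big(\|\pd_xz(x)\|_{L^2}+\|\pd_x^{-1}\pd_yz(x)\|_{L^2}\big)&\lesssim\|\phi\|_{L^2},\label{eq:free2}
\end{align}
and the traces are continuous in $x$ in these norms. Here $\pd_x^{-1}\pd_y$ is the multiplier $\eta/\xi$.
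\end{lemma}

\begin{proof}
We have $\om_\xi=3\xi^2+\eta^2/\xi^2>0$. Change variables from $\xi$ to $\tau=\om$ on each of the half-lines $\pm\xi>0$, and apply Plancherel's theorem in $(y,t)$. For a multiplier $m(\xi,\eta)$ this gives
\begin{equation}\label{eq:change}
\|(m(D)z)(x)\|_{\dot\Hc^a}^2\lesssim\iint\frac{\rho(\om,\eta)^{2a}\,|m|^2}{\om_\xi}\,|\widehat\phi|^2\,d\xi\,d\eta .
\end{equation}
Taking $a=0$ proves \eqref{eq:free2}. With $\theta=1+|\eta|/\xi^2$ we have $\rho(\om,\eta)\lesssim|\xi|\theta^{2/3}$ and $\om_\xi\sim\xi^2\theta^2$. Since $4a/3\le2$, this proves \eqref{eq:free1}. For continuity, replace $m$ by $(e^{i\ve\xi}-1)m$ and use dominated convergence.
\end{proof}

\begin{remark}\label{rem:onto}
For fixed $\eta$, the function $\om$ maps $\{\xi^2>|\eta|\}$ bijectively onto $\R\setminus\{0\}$. On this set $\rho\sim|\xi|$ and $\om_\xi\sim\xi^2$. Hence every element of $\dot\Hc^{s+1}$ is the trace of a free wave with datum in $\dot H^{s,0}$.
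\end{remark}

\begin{lemma}\label{lem:trace}
Let $-\frac12\le s<\frac12$ and $T<\infty$. Functions in $\dot Z^s_T$ or $Z^s_T$ are continuous in $x$ with values in $\Hc^{s+1}_T$, and
\[
\sup_x\|w(x)\|_{\Hc^{s+1}_T}\le C\|w\|_{\dot Z^s_T},\qquad \sup_x\|u(x)\|_{\Hc^{s+1}_T}\le C_T\|u\|_{Z^s_T}.
\]
The first constant is independent of $T$.
\end{lemma}

\begin{proof}
Let $w_N=\one_{[0,T)}P_Nw$. For an atom with frequencies $|\xi|\sim N$, Lemma \ref{lem:intervals} reduces the trace estimate to \eqref{eq:free1}. Summing over atoms gives continuity in $x$ and
\[
\|w_N(x)\|_{\dot\Hc^a}\lesssim N^{a-1}\|w_N\|_{U^2},\qquad 0\le a<\tfrac32 .
\]
Apply this with $a=0$ and with some $a_1\in(s+1,\frac32)$. We get
\[
R^{s+1}\|\Pi_Rw_N(x)\|_{L^2}\lesssim\min\Big\{\Big(\frac RN\Big)^{s+1},\Big(\frac NR\Big)^{a_1-s-1}\Big\}N^s\|w_N\|_{U^2}.
\]
By Schur's test, $\sum_Nw_N(x)$ converges in $\dot\Hc^{s+1}$ uniformly in $x$, with the stated bound. For $u\in Z^s_T$ use \eqref{eq:split}. The free wave is handled by \eqref{eq:free1} with $a=\max(1,s+1)$, followed by Lemma \ref{lem:intervals} and \eqref{eq:Hprops}.
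\end{proof}

In particular, $J_nu\,J_nv\to uv$ in $L^1_{\rm loc}$ in Proposition \ref{prop:bilinear}. Passing to the limit, we obtain
\begin{equation}\label{eq:PN}
\Pc\Nc(u,v)=\pd_x^2(uv)\quad\text{in }\mathcal D'(\R^2\times(0,T)),\qquad \Nc(u,v)(0)=0 .
\end{equation}

The next lemma is needed only for Theorem \ref{thm:global}(ii).

\begin{lemma}\label{lem:kato}
Let $u\in Z^0_T$. Then $u\in L^4(\R^2\times(0,T))$. Moreover, for $R\ge1$ the quantity
\[
k_R(u)^2=\frac1R\int_0^T\!\!\int_\R\int_{|x|\le2R}\big(|\pd_xu|^2+|\pd_x^{-1}\pd_yu|^2\big)\,dx\,dy\,dt
\]
is finite, and $k_R(u)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Split $u$ as in \eqref{eq:split}. By orthogonality $\|\one_{[0,T)}w\|_{V^2}^2\le\sum\|w_N\|_{V^2}^2$, so $u\in L^4$. Let $D$ be $\pd_x$ or $\pd_x^{-1}\pd_y$. Estimate \eqref{eq:free2} passes to atoms, so $\sup_x\|Dw_N(x)\|_{L^2}\lesssim\|w_N\|_{U^2}$. The terms with $N<8$ can be summed because $w\in\dot Z^{-1/2}_T$.

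For $N\ge8$, choose $\chi\in\mathcal S(\R)$ with $|\chi|\ge1$ on $[-2,2]$ and $\widehat\chi$ supported in $[-1,1]$. The functions $\chi(x/R)Dw_N$ are almost orthogonal in $L^2(\R^3)$, and their squared norms are $\lesssim R\|w_N\|_{U^2}^2$. Thus $k_R(u)\lesssim\|u\|_{Z^0_T}$ uniformly in $R\ge1$. Finally, $k_R(J_nu)\le C_{n,T,u}R^{-1/2}$ and $J_nu\to u$ in $Z^0_T$.
\end{proof}

\section{A boundary forcing operator with values in $U^2$}\label{sec:L}

\subsection{Derivation of the operator}
Take the Laplace transform of $\Pc u=0$ in $t$ and the Fourier transform in $y$. For zero initial data the result is the equation $U''''+pU'-\eta^2U=0$ on $x>0$. By Lemma \ref{lem:root}, its bounded solutions are the multiples of $e^{-\ka x}$. This is why \eqref{IBVP} has one boundary condition, although the equation is of fourth order in $x$.

Following \cite{Cav}, we continue $e^{-\ka x}$ to $x<0$ by a polynomial times a decaying exponential. For the rate of decay we use $\ka$ itself, which is holomorphic in $p$ and so preserves causality. The conditions that the profile be $C^1$ and have integral zero determine a quadratic polynomial:
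\begin{equation}\label{eq:profile}
G(x,\ka)=\begin{cases}e^{-\ka x},&x\ge0,\\ (1-2\ka x-2\ka^2x^2)\,e^{\ka x},&x<0.\end{cases}
\end{equation}
Its Fourier transform in $x$ is
\begin{equation}\label{eq:symbol}
\begin{split}
\widehat G(\xi,\ka)&=\frac1{\ka+i\xi}+\frac1{\ka-i\xi}+\frac{2\ka}{(\ka-i\xi)^2}-\frac{4\ka^2}{(\ka-i\xi)^3}\\
&=\frac{-8i\,\xi\,\ka^2}{(\ka+i\xi)(\ka-i\xi)^3}.
\end{split}
\end{equation}

\subsection{Definition}

\begin{definition}\label{def:L}
For $g\in\dot\Hc^a$, $0\le a<\frac32$, define $\Lc g$ by
\[
\F_{y,t}[\Lc g(x)](\eta,\tau)=G\big(x,\ka(i\tau,\eta)\big)\,\widehat g(\eta,\tau).
\]
\end{definition}

The operator $\Lc$ preserves real-valuedness, since $\ka(\bar p,-\eta)=\overline{\ka(p,\eta)}$. By \eqref{eq:sector}, $G$ is uniformly bounded and $|\ka\pm i\xi|\gtrsim|\ka|+|\xi|$. Hence
\begin{equation}\label{eq:pointwise}
\big|\widehat G(\xi,\ka(i\tau,\eta))\big|\lesssim\frac{|\xi|\,\rho^2}{(|\xi|+\rho)^4}.
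\end{equation}

\subsection{Properties}

\begin{proposition}\label{prop:L}
Let $g\in\dot\Hc^a$ with $0\le a<\frac32$.
\begin{enumerate}
\item[(a)] (\emph{Trace}) $\Lc g\in C_b(\R_x;\dot\Hc^a)$ and $\Lc g|_{x=0}=g$.
\item[(b)] (\emph{Causality}) If $g\in L^2$ vanishes for $t<t_0$, then so does $\Lc g$.
\item[(c)] (\emph{Equation}) $\Pc\Lc g=0$ in $\Omega\times\R$.
\item[(d)] (\emph{Atomic norm}) If $-\frac12\le s<\frac12$, then $\Lc:\dot\Hc^{s+1}\to C(\R;\dot H^{s,0})$ and
\[
\|\Lc g\|_{\dot Z^s_\infty}\lesssim\|g\|_{\dot\Hc^{s+1}} .
\]
\item[(e)] (\emph{Gradient}) If $b>2$, then $\|\pd_x\Lc g\|_{L^2_tL^\infty(\Omega)}\lesssim\|\langle\rho\rangle^b\widehat g\|_{L^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from dominated convergence, and (c) from the equation for $\ka$. For fixed $x$ and $\eta\ne0$, the function $p\mapsto G(x,\ka(p,\eta))$ is bounded and holomorphic in $\re p>0$ and continuous up to the boundary. The Paley--Wiener theorem gives (b).

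\emph{(d)} Let $g_R=\Pi_Rg$. By \eqref{eq:pointwise},
\[
\|P_N\Lc g_R\|_{L^2(\R^3)}\lesssim\frac{N^{3/2}R^2}{(N+R)^4}\|g_R\|_{L^2}.
\]
On the Fourier support of this function,
\[
|\tau-\om|\le|\tau|+|\xi|^3+\frac{\eta^2}{|\xi|}\lesssim R^3+N^3+\frac{R^4}N\lesssim\frac{(N+R)^4}N .
\]
By Lemma \ref{lem:HHK}(d), it is continuous in time and
\[
N^s\|P_N\Lc g_R\|_{U^2}\lesssim\frac{N^{1+s}R^2}{(N+R)^2}\|g_R\|_{L^2}
=\frac{(N/R)^{1+s}}{(1+N/R)^2}\,R^{1+s}\|g_R\|_{L^2}.
\]
Since $|s|<1$, Schur's test gives the bound. It also shows that the series in $N$ and $R$ converges in $C_b(\R;\dot H^{s,0})$.

\emph{(e)} Let $z=\Lc g_R$. By \eqref{eq:sector}, $\|\pd_x^jz\|_{L^2(\Omega\times\R)}\lesssim R^{j-1/2}\|g_R\|_{L^2}$. As $|\eta|\le4R^2$, Bernstein's inequality in $y$ and the one-dimensional Sobolev inequality in $x$ give
\[
\|\pd_xz(t)\|_{L^\infty(\Omega)}^2\lesssim R^2\|\pd_xz(t)\|_{L^2(\Omega)}\|\pd_x^2z(t)\|_{L^2(\Omega)} .
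\]
Hence $\|\pd_xz\|_{L^2_tL^\infty(\Omega)}\lesssim R^2\|g_R\|_{L^2}$, and we sum over $R$.
\end{proof}

\begin{remark}[Comparison with other continuations]
The factor $\xi$ in \eqref{eq:symbol} is needed even when $s=0$. If a profile has $\widehat G(0,\ka)\ne0$, then $\int|\tau-\om||\widehat G|^2d\xi$ diverges at $\xi=0$ for every $\eta\neq0$. This rules out the even reflection of the layer, and also a smooth cutoff of the type used in \cite{ET} unless its mean is corrected. For KdV, by contrast, the moments in \cite{Cav} are needed only at sufficiently negative regularity.
\end{remark}

For a function $f$ on $\R^2\times[0,T]$ we define
\[
\Cc f=f-\Lc\big(\one_{[0,T)}f|_{x=0}\big).
\]
By causality, the values of $\Cc f$ on $[0,T']$ do not depend on the choice of $T\ge T'$. Lemma \ref{lem:trace} and Proposition \ref{prop:L} give the following statement.

\begin{corollary}\label{cor:C}
Let $-\frac12\le s<\frac12$. The operator $\Cc$ is bounded on $\dot Z^s_T$, uniformly in $T$, and on $Z^s_T$. Moreover $\Cc f|_{x=0}=0$, $\Cc f|_{t=0}=f|_{t=0}$, and $\Pc\Cc f=\Pc f$ in $\Omega\times(0,T)$.
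\end{corollary}

\begin{lemma}\label{lem:unique}
Let $d\in Z^{-1/2}_T$. Suppose that $\Pc d=0$ in $\Omega\times(0,T)$, that $d|_{t=0}=0$ in $\Omega$, and that $d|_{x=0}=0$. Then $d=0$ in $\Omega\times[0,T]$.
\end{lemma}

\begin{proof}
Extend $d$ by zero for $t<0$, and for $t>T$ by the free wave that agrees with it at $t=T$. By continuity in time, $\Pc d=0$ in $\Omega\times\R$. The datum at time $T$ lies in $L^2+\dot H^{-1/2,0}$. So Lemmas \ref{lem:free} and \ref{lem:trace}, together with \eqref{eq:sobolev}, give $e^{-t}d\in C_b(\R_x;L^2_{y,t})$.

Let $U(x)=\F_{y,t}[e^{-t}d(x)]$ and $p=1+i\tau$. Then $U''''+pU'-\eta^2U=0$ for $x>0$. On bounded sets of $(\eta,\tau)$ this is an $L^2$-valued equation with bounded coefficients. Hence, for almost every $(\eta,\tau)$, $U$ is a classical solution on $[0,\infty)$. By Fubini's theorem we also have $\int_0^\infty(1+x)^{-2}|U|^2dx<\infty$ almost everywhere. This excludes the three roots with positive real part, so
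\[
U(x)=e^{-\ka(1+i\tau,\eta)x}\,U(0),\qquad x>0 .
\]
The function $e^{-t}d|_{x=0}$ vanishes for $t<T$, and the multiplier extends to a bounded holomorphic function on $\re p>1$. By the Paley--Wiener theorem, $d(x)$ vanishes for $t<T$.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

Put $B(u,v)=-\frac12\Cc\Nc(u,v)$. By Corollary \ref{cor:C}, $B$ obeys the bounds \eqref{eq:bil1} and \eqref{eq:bil2}. It vanishes at $t=0$ and at $x=0$, and by \eqref{eq:PN},
\begin{equation}\label{eq:PB}
\Pc B(u,v)=-\tfrac12\pd_x^2(uv)\quad\text{in }\Omega\times(0,T).
\end{equation}

\emph{Uniqueness.} Let $u,v\in Z^{-1/2}_T$ restrict to solutions with the same data. The set of times at which they agree on $\Omega$ is closed. By translation in time, it is thus enough to show that they agree on a short initial interval. By Lemma \ref{lem:scaling} we may rescale so that $T\ge1$ and
\[
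\|B(u+v,d)\|_{Z^{-1/2}_1}\le\tfrac12\|d\|_{Z^{-1/2}_1}\quad\text{for all }d\in Z^{-1/2}_1 .
\]
Suppose that $d=u-v$ on $\Omega\times[0,1]$, and let $d'=B(u+v,d)$. By \eqref{eq:PB}, the function $d'-(u-v)$ satisfies the hypotheses of Lemma \ref{lem:unique}. So $d'$ also equals $u-v$ on $\Omega\times[0,1]$, and its norm is at most half that of $d$. Iterating and using Lemma \ref{lem:trace}, we find that $u=v$ there.

\emph{Existence on the unit interval.} Let $\tilde u_0\in H^{s,0}(\R^2)$ extend $u_0$. In the present notation, \eqref{eq:scheme} reads
\begin{equation}\label{eq:fixed}
u=F+B(u,u),\qquad F=\Cc\big(S(t)\tilde u_0\big)+\Lc\big(\one_{[0,T)}h\big).
\end{equation}
By Proposition \ref{prop:L}, Corollary \ref{cor:C} and \eqref{eq:PB}, any fixed point restricts to a solution. For $T=1$ and $\sigma\in\{-\frac12,s\}$,
\[
\|F\|_{Z^\sigma_1}\lesssim\|\tilde u_0\|_{H^{\sigma,0}}+\|h\|_{\Hc^{\sigma+1}_1}.
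\]
Give $Z^s_1$ the equivalent norm $|u|_\ve=\|u\|_{Z^{-1/2}_1}+\ve\|u\|_{Z^s_1}$, where $0<\ve\le1$. By \eqref{eq:bil2}, $|B(u,v)|_\ve\le C_s|u|_\ve|v|_\ve$ with $C_s$ independent of $\ve$. There is therefore $\delta_s>0$ with the following property. If
\begin{equation}\label{eq:small}
\|\tilde u_0\|_{H^{-1/2,0}}+\|h\|_{\Hc^{1/2}_1}<\delta_s ,
\end{equation}
then $|F|_\ve<(4C_s)^{-1}$ for small $\ve$. The contraction principle now solves \eqref{eq:fixed} in $Z^s_1$. The solution is the sum of a convergent power series in $F$. If $\tilde u_0$ is chosen by a bounded linear extension operator, the solution is thus analytic in the data.

\emph{General data.} We rescale $\tilde u_0$ and $h$, with $\la^3\le T_0$. By Lemma \ref{lem:scaling} and \eqref{eq:Hprops}, both $\|\tilde u_0^\la\|_{H^{-1/2,0}}$ and $\|h^\la\|_{\Hc^{1/2}_1}=\|h\|_{\Hc^{1/2}_{\la^3}}$ tend to zero with $\la$. So \eqref{eq:small} holds for some $\la$, and with the same $\la$ it holds for all nearby data. Undoing the scaling gives a solution in $Z^s_T$ with $T=\la^3$. Lemma \ref{lem:trace} gives the continuity in $x$.

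Finally, let $s>-\frac12$ and $\la\le1$. By \eqref{eq:datascale} and \eqref{eq:Hprops},
\begin{equation}\label{eq:subcritical}
\|\tilde u_0^\la\|_{H^{-1/2,0}}+\|h^\la\|_{\Hc^{1/2}_1}\lesssim\la^{\min(s+\frac12,\frac12)}\big(\|\tilde u_0\|_{H^{s,0}}+\|h\|_{\Hc^{s+1}_{T_0}}\big).
\end{equation}
This gives the lower bound for $T$. \qed

\begin{remark}\label{rem:glue}
Solutions on adjacent intervals can be joined. Let $u_1$ and $u_2$ be of class $Z^s$ on $[0,t_1]$ and $[t_1,t_2]$, and suppose that $j=u_2(t_1)-u_1(t_1)$ vanishes in $\Omega$. Take $t_1$ as the origin of time. By Lemma \ref{lem:unique}, $\Cc(S(t)j)$ vanishes in $\Omega$, and its initial value is $j$. Subtracting it from $u_2$ removes the jump and leaves the solution in $\Omega$ unchanged.
\end{remark}

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

\subsection{Small critical data}
Let $\tilde u_0\in\dot H^{-1/2,0}(\R^2)$ be the isometric linear extension of $u_0$. By causality, the terms of \eqref{eq:fixed} are defined consistently for all $T$. Proposition \ref{prop:L}(d), Corollary \ref{cor:C} and \eqref{eq:bil1} are uniform in $T$. Hence
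\[
\|F\|_{\dot Z^{-1/2}_\infty}\lesssim\delta,\qquad \|B(u,v)\|_{\dot Z^{-1/2}_\infty}\lesssim\|u\|_{\dot Z^{-1/2}_\infty}\|v\|_{\dot Z^{-1/2}_\infty}.
\]
For small $\delta$ we obtain a fixed point $u\in\dot Z^{-1/2}_\infty$ that is analytic in the data. It restricts to a global solution.

Each $S(-t)P_Nu(t)$ has finite quadratic variation on $[0,\infty)$, so it has a limit as $t\to\infty$. Also $\sum_NN^{-1}\sup_t\|P_Nu(t)\|_{L^2}^2<\infty$. It follows that $u(t)-S(t)\phi_+\to0$ in $\dot H^{-1/2,0}$ for some $\phi_+$.

It remains to show that $\|S(t)\phi_+\|_{\dot H^{-1/2,0}(\Omega)}\to0$. By density we may assume that $\phi_+=\pd_x\Phi$, with $\widehat\Phi\in C_c^\infty(\{\xi\ne0\})$. Let $\chi(x)$ be smooth, equal to $1$ for $x\ge0$ and to $0$ for $x\le-1$. Then $\pd_x(\chi S(t)\Phi)$ extends $S(t)\phi_+|_\Omega$, and its $\dot H^{-1/2,0}$ norm is at most a multiple of
\[
\|S(t)\Phi\|_{L^2(x>-1)}+\|S(t)\phi_+\|_{L^2(x>-1)} .
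\]
On the support of $\widehat\Phi$ we have $\pd_\xi(x\xi+t\om)\ge x+ct$ for some $c>0$. For large $t$ and $x>-1$, one integration by parts in $\xi$ bounds the Fourier transforms in $y$ of both functions by $C(x+ct)^{-1}$. Their supports in $\eta$ are bounded, so both norms are $O(t^{-1/2})$. This proves (i).

\subsection{Large data}
We use a weighted energy estimate of Kato's type \cite{Kato}, after subtracting a boundary layer.

\begin{lemma}\label{lem:energy}
Let $u\in Z^0_T$ restrict to a solution of \eqref{IBVP}. Suppose that $h$ is the restriction of a real function $\tilde h$ with $\langle\rho\rangle^a\widehat{\tilde h}\in L^2$ for some $a>2$. Let $z=\Lc\tilde h$ and $v=u-z$. For $0\le t_1\le t_2\le T$,
\begin{equation}\label{eq:energy}
\|v(t_2)\|_{L^2(\Omega)}^2\le\|v(t_1)\|_{L^2(\Omega)}^2-\int_{t_1}^{t_2}\!\!\int_\Omega\big(z_xv^2+2zz_xv\big).
\end{equation}
\end{lemma}

\begin{proof}
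By Proposition \ref{prop:L}, $z\in Z^0_T$ and $z_x\in L^2_tL^\infty(\Omega)$. Thus $v\in Z^0_T$ and $v|_{x=0}=0$. Put $W=\pd_x^{-1}\pd_yv$, so that $W_x=v_y$. By Lemma \ref{lem:kato}, $u$ and $v$ are in $L^4$, while $u_x$, $v_x$ and $W$ are square integrable on bounded $x$-intervals. In particular $uu_x\in L^{4/3}$ on such intervals.

\emph{The equation in evolution form.} The distribution $E=v_t+v_{xxx}+W_y+uu_x$ satisfies $E_x=0$ in $\Omega\times(0,T)$, so it is independent of $x$ there. Test it against $R^{-1}\psi(x/R)\theta(y,t)$, where $\psi\in C_c^\infty(1,2)$ has integral one. As $R\to\infty$, the terms containing $v$ and $u^2$ tend to zero because these functions are in $L^2$. The term containing $W$ is $O(k_R(v))$. Hence $E=0$ in $\Omega\times(0,T)$.

\emph{The weighted identity.} By continuity we may assume that $0<t_1<t_2<T$. Let a superscript $\ve$ denote mollification in $(y,t)$. Then $v^\ve_{xxx}=-v^\ve_t-W^\ve_y-(uu_x)^\ve$ and $W^\ve_x=v^\ve_y$ are integrable on bounded intervals of $[0,\infty)_x$, with values in $L^2(\R\times(t_1,t_2))$. We may therefore integrate by parts up to $x=0$, where $v^\ve=0$.

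Let $\varphi(x)=\varphi_1(x/R)$, where $\varphi_1\ge0$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Then
\begin{align*}
2\int_\Omega\varphi v^\ve v^\ve_{xxx}&=\|v^\ve_x|_{x=0}\|_{L^2_y}^2+\int_\Omega\big(3\varphi'(v^\ve_x)^2-\varphi'''(v^\ve)^2\big),\\
2\int_\Omega\varphi v^\ve W^\ve_y&=-2\int_\Omega\varphi W^\ve_xW^\ve=\|W^\ve|_{x=0}\|_{L^2_y}^2+\int_\Omega\varphi'(W^\ve)^2 .
\end{align*}
Both boundary terms have the favourable sign. Drop them, integrate in time and let $\ve\to0$. The nonlinear term converges by the duality of $L^{4/3}$ and $L^4$. We obtain
\[
\Big[\int_\Omega\varphi v^2\Big]_{t_1}^{t_2}\le Ck_R(v)^2+CR^{-3}\|v\|_{L^2}^2-2\int_{t_1}^{t_2}\!\!\int_\Omega\varphi\,v\,uu_x .
\]
For almost every $(y,t)$, the functions $v$ and $z$ are locally $H^1$ in $x$, and $v$ vanishes at $x=0$. Hence
\[
2\int_\Omega\varphi\,v\,uu_x=\int_\Omega\varphi\big(z_xv^2+2zz_xv\big)-\int_\Omega\varphi'\big(\tfrac23v^3+zv^2\big).
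\]
The time integral of the last term is $O(R^{-1})$, since $v,z\in L^2\cap L^4$. Letting $R\to\infty$ and using Lemma \ref{lem:kato} gives \eqref{eq:energy}.
\end{proof}

We now prove Theorem \ref{thm:global}(ii). By Theorem \ref{thm:local} and Remark \ref{rem:glue}, there is a maximal time $T^*$ such that the solution is the restriction of an element of $Z^s_T\subset Z^0_T$ for every $T<T^*$. Suppose that $T^*<\infty$. By even reflection and a cutoff in time, extend $h$ from $(0,T^*+1)$ to a function $\tilde h$ as in Lemma \ref{lem:energy}. For $Y(t)=\|v(t)\|_{L^2(\Omega)}^2$, that lemma gives
\[
Y(t)\le Y(0)+\int_0^t\|z_x\|_{L^\infty(\Omega)}\big(2Y+\|z\|_{L^2}^2\big)\,dt' .
\]
By Gronwall's inequality and Proposition \ref{prop:L}(d),(e), $\|u(t)\|_{L^2(\Omega)}$ is bounded on $[0,T^*)$.

Restart the solution at a time $t_0<T^*$. Extend $u(t_0)$ by even reflection in $x$, which is bounded on both $L^2$ and $H^{s,0}$. Apply \eqref{eq:subcritical} with the exponent $0$ in place of $s$. It shows that \eqref{eq:small} holds after a rescaling that is independent of $t_0$. The solution therefore continues in $Z^s$ for a time independent of $t_0$, which contradicts the maximality of $T^*$. Thus $T^*=\infty$. When $h=0$ we take $z=0$ in \eqref{eq:energy}, which gives the monotonicity of the $L^2$ norm. \qed

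\end{document}
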